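# Conserved-operator classification for any number of qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conserved operators (COs) give obstructions to SLOCC conversion that can be read from one- and two-body correlations. The possible CO data have so far been enumerated, by computer, for at most six qubits. Here we treat an arbitrary number $n$ of qubits. We first classify the rank COs completely, in terms of labelled graphs that obey one closure rule and avoid four explicit obstructions. We then classify the algebraic COs in closed form whenever the stabilizer is reductive. Without any reductivity assumption, we prove that the largest family has exactly $\lfloor (n-3)^2/4\rfloor$ complex parameters for rank COs, exactly $\lfloor (n-2)^2/4\rfloor$ for algebraic COs ($n\ge7$), and $n^2/4+O(n\log n)$ when both are combined. The number of rank families is $\exp[\frac{n^2}{4}\ln\frac{n}{\ln n}+O(n^2)]$, and almost all of them are continuous. Finally, we show that realizability is decidable in polynomial time for rank data, but is NP-hard for algebraic and combined data.

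## I. Introduction

A central problem of entanglement theory is to decide when two pure states are related by stochastic local operations and classical communication (SLOCC). The orbits are known for three qubits [2] and for four [3,4]. For larger systems they depend on exponentially many parameters, so one looks for coarser invariants that can be both measured and listed.

Two standard choices are the ranks of reduced states [5,6] and the local symmetries of the state [4,7,8]. Petrovich, Rossignoli and Cerezo [1] recently unified them through conserved operators (COs). They enumerated the one-body *algebraic* COs, the two-body *rank* COs, and their combination for $n\le6$ qubits. Their method generates candidates and tests each one in the $2^n$-dimensional Hilbert space, so it gives no description valid for general $n$.

Rank COs also appear as the constraints of quantum 2-SAT. Bravyi found the rule by which such constraints compose [9], and Refs. [10,11] described the resulting ground spaces using encoded qubits and product states. Reference [12] studied the semilattice formed by the supports of marginals. These works concern ground spaces. To our knowledge, they do not determine which constraints are *exactly* those of a single pure state, which is what a classification requires.

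In this work we answer that question for every $n$. We also classify all reductive algebraic data, and we determine the number of continuous parameters and the complexity of all three classifications (Table I). No computer calculation is used.

| | Rank COs | Algebraic COs | Combined |
|---|---|---|---|
| Enumerated in Ref. [1] | $n\le6$ | $n\le6$ | $n\le6$ |
| Closed form given here | all $n$ | all $n$, reductive case | not obtained |
| Largest number of parameters | $\lfloor (n-3)^2/4\rfloor$ | $\lfloor (n-2)^2/4\rfloor$, $n\ge7$ | $n^2/4+O(n\log n)$ |
| Deciding realizability | polynomial | NP-hard | NP-hard |

**Table I. Summary of results.**

## II. Results

### A. CO data of a multiqubit state

Let $\psi\in V^{\otimes n}$ with $V=\mathbb C^2$. As in Ref. [1], the algebraic data are the Lie algebra $\mathfrak p[\psi]$ of operators $Q\in\bigoplus_p\mathfrak{sl}_2$ with $Q\psi=\chi(Q)\psi$, together with the character $\chi$. The rank data are the spaces

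$$K_{pq}[\psi]=\{\kappa\in V_p^*\otimes V_q^*:\ \kappa\psi=0\},$$

whose elements are the bras of the vectors in $\ker\rho_{pq}$. Two sets of data have the same *type* if one invertible local map and a qubit permutation relate them. Data are *realizable* if they are exactly the data of some pure state.

Every state is a product of one-qubit states, entangled pairs, and a *core* with no one- or two-qubit factor. The rank data detect these factors, and $\rho_{pq}=\rho_p\otimes\rho_q$ between different factors. A rank type therefore consists of the numbers of one- and two-qubit factors and the type of the core. A nonempty core has at least three qubits.

### B. Diagrams for rank COs

For a ray $a\in\mathbb P^1$, let $a^\perp$ be a nonzero linear form vanishing on $a$. We write $0$ and $1$ for the rays of $|0\rangle$ and $|1\rangle$, and set $\varepsilon=\langle01|-\langle10|$.

**Definition 1 (Diagram).** A diagram is a partition of the qubits into *vertices*, together with a simple graph on these vertices. Each vertex has a *kind* S, G or W, and vertices of kind G or W contain at least two qubits. Each edge $uv$ carries a label $a_{uv}\in\mathbb P^1$ at $u$ and a label $a_{vu}$ at $v$. The *admissible* labels are all rays for kind S, the rays $0,1$ for kind G, and the ray $0$ for kind W. Labels must be admissible, and any two edges $vu$, $vw$ must obey the closure rule

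$$a_{vu}\ne a_{vw}\ \Longrightarrow\ uw\text{ is an edge, with }a_{uw}=a_{uv}\text{ and }a_{wu}=a_{wv}. \tag{1}$$

A diagram prescribes the following spaces $K_{pq}$.

| Position of $p,q$ | Basis of $K_{pq}$ |
|---|---|
| Same vertex, kind S | $\varepsilon$ |
| Same vertex, kind G | $\langle01\rvert,\ \langle10\rvert$ |
| Same vertex, kind W | $\varepsilon,\ \langle11\rvert$ |
| Adjacent vertices $u\ni p$, $v\ni q$ | $a_{uv}^\perp\otimes a_{vu}^\perp$ |
| Nonadjacent vertices | none |

Two diagrams are *isomorphic* if a bijection of vertices preserves sizes, kinds and edges, and matches the labels at each vertex up to one Möbius transformation.

**Proposition 1 (Normal form).** *The rank data of every core have the type of a diagram. Two diagrams have the same type if and only if they are isomorphic.*

### C. Classification from rank COs

Not every diagram occurs. For instance, three qubits cannot have all $K_{pq}=0$. To state the exceptions, we pass to *logical qubits*. Each qubit in a vertex of kind S is a *bare* logical qubit, while each vertex of kind G or W counts as one *encoded* logical qubit. Let $N$ be the number of logical qubits.

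Two logical qubits are *twins* if they lie in the same vertex, *linked* if their vertices are adjacent, and *free* otherwise. They inherit the labels of their vertices. If $u$ is linked to both $v$ and $w$ and $a_{uv}=a_{uw}$, we say that $u$ has *signature* $(a_{vu},a_{wu})$ with respect to $(v,w)$.

**Theorem 1 (Classification from rank COs).** *For every $n\ge3$, the rank types of $n$-qubit cores correspond bijectively to the isomorphism classes of diagrams in which none of the following occurs.*

- **(O1)** *For some logical qubit $v$ and admissible label $a$, exactly one other logical qubit fails to be linked to $v$ with label $a$ at $v$, and that qubit is bare.*
- **(O2)** *Two logical qubits $v,w$, neither of kind G, are linked, and every other logical qubit has signature $(a_{vw},a_{wv})$.*
- **(O3)** *Two bare qubits are free. Moreover, either all other logical qubits have signatures and these take at most two values, or all but one have the same signature.*
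- **(O4)** *$N\le3$ and there are two bare qubits; or $N=4$, two bare qubits are free, and the other two logical qubits are not free.*

*Each such diagram is realized by a generic state annihilated by its spaces $K_{pq}$.*

The obstructions depend only on the *pattern* of the diagram, that is, on which labels coincide at each vertex. If $\ell_v$ distinct labels occur at $v$, an allowed pattern has

$$\sum_v\max(\ell_v-3,0) \tag{2}$$

complex parameters, namely cross ratios of labels. It is a fixed type if this number is zero, and a continuous family otherwise. The smallest family is represented by $|0000\rangle|c\rangle+\sum_{i=1}^4|0\cdots1_i\cdots0\rangle|a_i\rangle$, with $c$ generic. Its parameter is the cross ratio of $a_1,\dots,a_4$.

In the Supplementary Information (SI) we count the allowed patterns by hand. We obtain $20$ types for four qubits, $129$ fixed types and one family for five, and $9$ families for six, all in agreement with Ref. [1].

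### D. Classification from algebraic COs

We use the adapted form proved in the SI of Ref. [1]. After a local transformation,

$$\mathfrak p[\psi]=\bigoplus_k\mathfrak{sl}_2(\mathcal P_k)\oplus(\mathfrak t\ltimes\mathfrak n). \tag{3}$$

Here the $\mathcal P_k$ are disjoint blocks, each carrying a collective $\mathfrak{sl}_2$. On the remaining sites $\bar{\mathcal P}$, the space $\mathfrak t$ consists of combinations of the $\sigma_p^z$, and $\mathfrak n$ of combinations of the $\sigma_p^+=|0\rangle\langle1|_p$. The character is carried by $\mathfrak t$. The unitary analogue of the blocks appears in Ref. [7]. We call the data *reductive* if $\mathfrak n=0$.

Let $\omega_p\in\mathfrak t^*$ give the coefficient of $\sigma_p^z$. The basis strings allowed by $(\mathfrak t,\chi)$ form the set

$$\Omega=\Big\{s\in\{\pm1\}^{\bar{\mathcal P}}:\ \sum_ps_p\omega_p=\chi\Big\}.$$

For each nonzero $\omega\in\{\pm\omega_p\}$, define

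$$I_\omega=\{p:\omega_p=\pm\omega\},\qquad d_\omega(s)=\#\{p:s_p\omega_p=-\omega\}.$$

Let $n_0$ count the sites of $\bar{\mathcal P}$ with $\omega_p=0$, and put $J=|\Omega|/2^{n_0}$. Finally, let $M$ be the dimension of the joint singlet space of the blocks. For even blocks it is the product of the Catalan numbers $C_{|\mathcal P_k|/2}$, and $M=1$ if there are no blocks.

**Theorem 2 (Classification from reductive algebraic COs).** *For every $n$, reductive data are realizable if and only if the following conditions hold.*

1. *Every block has even size, $\Omega\neq\emptyset$, and every combination of the $\sigma_p^z$, $p\in\bar{\mathcal P}$, that is constant on $\Omega$ belongs to $\mathfrak t$.*
2. *For every $\omega$, either $d_\omega(s)\ge2$ for some $s\in\Omega$, or $M\cdot\#\{s\in\Omega:d_\omega(s)=1\}\ge|I_\omega|^2$.*
3. *$(n_0,M,J)$ is none of $(1,1,1)$, $(1,1,2)$, $(2,1,1)$, $(2,1,2)$, $(2,2,1)$, $(3,1,1)$.*

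*Two such data have the same type if and only if they are related by a qubit permutation and bit flips on $\bar{\mathcal P}$.*

### E. Size of the three classifications

Let $\mu_n$ be the least $d$ such that all realizable data can be listed, up to type, by finitely many algebraic families with at most $d$ complex parameters each. The next result makes no reductivity assumption.

**Theorem 3 (Continuous parameters and number of families).** *We have*

$$\mu_n^{\rm rank}=\Big\lfloor\frac{(n-3)^2}{4}\Big\rfloor\quad(n\ge3),\qquad \mu_n^{\rm alg}=\Big\lfloor\frac{(n-2)^2}{4}\Big\rfloor\quad(n=5\text{ or }n\ge7),$$

$$\mu_n^{\rm comb}=\frac{n^2}{4}+O(n\log n).$$

*The total number $F_n$ of fixed types and continuous families of rank data satisfies*

$$\ln F_n=\frac{n^2}{4}\ln\frac{n}{\ln n}+O(n^2),$$

*and only $e^{O(n^2)}$ of these are fixed types.*

Thus the parameters of the two kinds of COs do not add. The predominance of fixed types at six qubits, $973$ against $9$ families [1], is also a small-size effect.

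### F. Complexity of realizability

**Theorem 4 (Complexity).** *For data specified by rational matrices, realizability of rank data is decidable in polynomial time. Realizability of algebraic data and of combined data is NP-hard, even when the algebraic part is reductive.*

Theorems 1 and 2 are proved in the Methods, and Theorems 3 and 4 in the SI.

## III. Discussion

We have replaced the enumeration of rank COs by a description valid for any number of qubits. Apart from the closure rule, the only restrictions are four degenerate situations, in which the rest of the system is too constrained to give a pair its prescribed rank. The reductive algebraic data also have an explicit description. By Theorem 4, however, the algebraic and combined classifications admit no efficient criterion unless $\mathrm P=\mathrm{NP}$.

We have not obtained a closed-form list of the algebraic data with $\mathfrak n\ne0$, nor of the combined data. For these, our results are the parameter counts and the hardness theorem. The nilpotent part meets a known difficulty. The states annihilated by $\mathfrak n$ are dual to a quotient by squares of $n$ linear forms, and the Hilbert series of such quotients is not known in general, even for generic forms [13]. The exact value of $\mu_n^{\rm comb}$ also remains open.

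## IV. Methods

### A. Normal form of the rank data

Regard bilinear forms as $2\times2$ matrices. For distinct $p,q,r$, Bravyi's rule [9] states that

$$K_{pq}\,\varepsilon\,K_{qr}\subseteq K_{pr}. \tag{4}$$

It follows from the identity $\varepsilon_{ij}v_k+\varepsilon_{jk}v_i+\varepsilon_{ki}v_j=0$, applied at qubit $q$. The grouping of qubits below is in the spirit of Refs. [10,11].

*Proof of Proposition 1.* In a core, $\dim K_{pq}\le2$, since otherwise $pq$ is a tensor factor. A two-dimensional space of singular matrices has the form $\alpha\otimes V^*$ or $V^*\otimes\alpha$, and would force a one-qubit factor. Hence a space $K_{pq}$ with no invertible element is zero or is spanned by one product form.

Write $p\sim q$ if $p=q$ or $K_{pq}$ contains an invertible matrix. By Eq. (4) this is an equivalence relation, and its classes will be the vertices. Fix $p$ in a class, and transform every other member $q$ so that $\varepsilon\in K_{pq}$. The state is then invariant under each transposition $(pq)$, and hence under all permutations of the class. Consequently, each $K_{pq}$ depends only on the vertices involved.

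Inside a vertex, $K_{pq}$ is $\mathbb C\varepsilon$ or $\mathbb C\varepsilon\oplus\mathbb C\sigma$ with $\sigma$ symmetric. A common change of basis turns $\sigma$ into a multiple of $\langle01|+\langle10|$ or $\langle11|$. This gives the three kinds.

Suppose that a vertex of kind G or W has an edge with form $a^\perp\otimes b^\perp$. By Eq. (4), the same space contains $\sigma(\cdot,a)\otimes b^\perp$. Hence $\sigma(a,a)=0$, which says that $a$ is admissible. Applying Eq. (4) to two edges $uv$ and $vw$ gives $\det(a_{vu},a_{vw})\,a_{uv}^\perp\otimes a_{wv}^\perp$, up to a nonzero scalar. This proves Eq. (1).

Vertices and edges are defined invariantly. So are the kinds, through $\dim K_{pq}$ and the number of singular rays in $K_{pq}$. A local map moves all labels at a qubit by one Möbius transformation, so diagrams of the same type are isomorphic. Conversely, an isomorphism is implemented by applying the same map to all qubits of each vertex. For kinds G and W this map can be chosen to preserve the admissible labels. ∎

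### B. Configurations

Let $\mathcal H_{\mathcal D}$ be the space of states annihilated by the spaces $K_{pq}$ of a diagram $\mathcal D$. In such a state, a vertex of kind G or W and size $m$ is supported on the span of $|\bar0\rangle=|0\rangle^{\otimes m}$ and

$$|\bar1\rangle=|1\rangle^{\otimes m}\ \ (\mathrm G),\qquad |\bar1\rangle=\sum_i|0\cdots1_i\cdots0\rangle\ \ (\mathrm W).$$

For admissible $a$, applying $a^\perp$ to one of its physical qubits is the same as applying it to the encoded qubit, up to a fixed tensor factor. Thus $\mathcal H_{\mathcal D}$ is the space of logical states that are symmetric in twins and are annihilated by $a_{uv}^\perp\otimes a_{vu}^\perp$ on linked pairs.

A *configuration* assigns a ray $x_v$ to each vertex so that every edge $uv$ has $x_u=a_{uv}$ or $x_v=a_{vu}$. Placing each logical qubit in the ray of its vertex gives a product state in $\mathcal H_{\mathcal D}$. We say that $x_u$ *pins* a neighbor $v$ if $x_u\ne a_{uv}$, since it then forces $x_v=a_{vu}$.

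If $x_v$ is not a label at $v$, then it pins all neighbors of $v$, and $x_v$ can be changed arbitrarily while the rest of the configuration stays fixed. A *leaf* is a vertex at which exactly one label occurs.

**Lemma 1.**

(i) *An assignment to some vertices that satisfies the edges among them extends to a configuration.*

(ii) *Every label occurring at a vertex occurs on an edge from that vertex to a leaf.*

(iii) *The configurations span a space of dimension at least $N+1$.*

*Proof.* (i) This is the usual extension property of closed 2-SAT instances [14]. Add one vertex $v$ at a time. If assigned vertices $u,w$ pinned $v$ to different rays, they would violate the edge $uw$ supplied by Eq. (1). Hence a valid $x_v$ exists.

(ii) Among the neighbors $w$ with $a_{vw}=a$, choose one with the most edges labelled $a_{wv}$ at $w$. Suppose that $a_{ww'}\ne a_{wv}$ for some $w'$. By Eq. (1), $w'$ is a neighbor of $v$ with $a_{vw'}=a$. It is also joined, with the label $a_{w'v}$, to $w$ and to every neighbor just counted for $w$. This contradicts the choice of $w$.

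(iii) We use induction. By (ii), some vertex $v$ has no label other than a ray $a$. Let it contain $d$ logical qubits. The configurations with $x_v=a$ span at least $N-d+1$ dimensions. Any $d$ configurations with distinct values $x_v\ne a$ add $d$ more, because the $d$-th tensor powers of $d+1$ distinct rays are independent. ∎

### C. The obstructions force additional COs

We now prove the necessity part of Theorem 1. Let $\psi\in\mathcal H_{\mathcal D}$.

For (O1), let $p$ be the exceptional qubit. In $a_v^\perp\psi$, every remaining logical qubit except $p$ is in a fixed ray. Thus $a_v^\perp\psi=y_p\otimes z$, and $a^\perp\otimes y^\perp$ annihilates $\psi$ (with $y$ arbitrary if $a_v^\perp\psi=0$). This form is not prescribed, because $p$ is not linked to $v$ with label $a$.

For (O2) and (O3), suppose that $u$ has signature $(a,b)$ with respect to $(v,w)$. A form $\kappa$ vanishing on $a\otimes b$ lies in $a^\perp\otimes V^*+V^*\otimes b^\perp$. Therefore $u$ is in the ray $a_{uv}=a_{uw}$ in $\kappa\psi$.

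In (O2), choose bases with $a_{vw}=a_{wv}=0$. The preceding observation gives

$$\psi=|00\rangle\otimes\phi+(\lambda|10\rangle+\lambda'|01\rangle)\otimes z$$

at the logical level. Both $v$ and $w$ are single physical qubits or have kind W. Hence a nonzero combination of $\langle10|$ and $\langle01|$ annihilates $\psi$ on a physical pair, where only $\langle11|$ is prescribed.

In the first alternative of (O3), the forms vanishing on all signatures make up a space of dimension at least two, which $\kappa\mapsto\kappa\psi$ sends into a line. In the second, a three-dimensional space of forms is sent into a plane. Either way, a free pair has $K_{pq}[\psi]\ne0$.

In (O4), the complement of a bare pair has dimension at most $2$ when the prescribed rank of $\rho_{pq}$ is at least $3$, or dimension at most $3$ when the prescribed rank is $4$.

### D. Realization of unobstructed diagrams

Assume that no obstruction occurs. For each physical pair, the equality $K_{pq}[\psi]=K_{pq}$ is a Zariski-open condition on $\mathcal H_{\mathcal D}$. It therefore suffices to satisfy it for each pair separately. A generic state then realizes $\mathcal D$, and it is a core because the prescribed spaces exclude one- and two-qubit factors.

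**Two bare qubits.** Let $r$ be the prescribed rank of $\rho_{pq}$, so $r=4$ for a free pair and $r=3$ otherwise. Write each configuration as $y\otimes z$ with $y=x_p\otimes x_q$. By Lemma 1(i), $y$ ranges over a set $Y$ that spans $r$ dimensions. This set is $\mathbb P^1\times\mathbb P^1$ for a free pair, the diagonal for twins, and the union of the lines $x_p=a_{pq}$ and $x_q=a_{qp}$ for a linked pair.

We use the following consequence of matroid intersection, due to Lovász [15]. If a matrix space is spanned by rank-one matrices and has maximal rank below $r$, then there are subspaces $F,E$ with $\dim F+\dim E<r$ such that each of its rank-one elements $y\otimes z$ has $y\in F$ or $z\in E$.

Suppose that no superposition of configurations has rank $r$, and take such $F$ and $E$. We may assume that $F$ is spanned by elements of $Y$. Since $F$ does not contain $Y$, we have $E\ne0$ and $\dim F\le r-2$.

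If $F=0$, then $E$ contains all configurations of the diagram with $p,q$ deleted. Lemma 1(iii) gives $\dim E\ge N-1$. Moreover, $\dim E=4$ if $N=4$ and the remaining pair is free. Thus $\dim E<r$ implies (O4).

Now let $F\ne0$. Then $F\cap Y$ is one point or, only when $r=4$ and $\dim E=1$, two points or a line with one coordinate fixed.

Call a logical qubit $u\ne p,q$ *loose* if infinitely many configurations with $y\notin F$ agree outside the vertex of $u$. In that case $E\supseteq\mathrm{Sym}^dV\otimes z'$, where $z'$ is a product state and $d$ counts the logical qubits of that vertex other than $p,q$. Hence no qubit is loose if $\dim E=1$, and at most one is loose if $\dim E=2$.

A twin of $p$ is loose: take a configuration with $y\notin F$ in which $x_p$ is not a label, and vary $x_p$. The same holds for twins of $q$. For any other $u$, let $Z_u$ be the set of $y\in Y$ that do not pin $u$. By Lemma 1(i), $Z_u$ is nonempty, and $u$ is loose unless $Z_u\subseteq F$. Four cases remain.

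1. *The pair is free and $F\cap Y$ is finite.* A qubit $u$ that is not loose has finite $Z_u$, so it is linked to both $p$ and $q$. Equation (1) gives $a_{up}=a_{uq}$, so $u$ has a signature in $F$. This yields (O3).

2. *The pair is free and $F\cap Y$ is a line,* say $x_p=a$. Every $u$ is then linked to $p$ with label $a$, which is (O1).

3. *The pair consists of twins and $F=a\otimes a$.* Again every $u$ is linked to $p$ with label $a$, which is (O1).

4. *The pair is linked and $F=a\otimes b$.* By symmetry, take $a=a_{pq}$. Since $Z_u=\{(a,b)\}$, each $u$ is linked to $q$ with $a_{qu}=b$. If $b\ne a_{qp}$, this is (O1). Otherwise, the symmetric argument gives $a_{pu}=a$. The two lines of $Y$ pin $u$ to $a_{up}$ and to $a_{uq}$. These rays agree because $\dim E=1$, which gives (O2).

Every case contradicts our assumption, so rank $r$ is attained.

**Two qubits in one encoded vertex.** Let $v$ be the vertex, and write $\psi=|\bar0\rangle\psi_0+|\bar1\rangle\psi_1$. If $N=1$, the GHZ or W state has the prescribed kernel. Otherwise, Lemma 1(i) gives two configurations that differ at $v$ and at another vertex. For their sum, $\psi_0$ and $\psi_1$ are independent, so $\rho_{pq}$ has the prescribed rank $2$.

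**A qubit $p$ in an encoded vertex $v$ and a qubit $q$ in another vertex $w$.** If either vertex has kind G, we take it to be $v$. For $\kappa=\langle0|\otimes\alpha+\langle1|\otimes\beta$, the equation $\kappa\psi=0$ becomes

$$\alpha\psi_0=\beta\psi_1=0\ \ (\mathrm G),\qquad \alpha\psi_1=\alpha\psi_0+\beta\psi_1=0\ \ (\mathrm W). \tag{5}$$

Let $a$ be admissible at $v$ and put $i=1-a$. Generically $\psi_i\ne0$. We claim that a generic $\psi_i$ is entangled between $q$ and the rest, unless $vw$ is an edge with $a_{vw}=a$.

Indeed, outside that case $x_v=i$ does not pin $w$. If $w$ contains at least two physical qubits, we vary $x_w$ and superpose to obtain an entangled state of $w$. If $w=\{q\}$, the absence of (O1) gives a third vertex that $x_v=i$ does not pin. We then add two configurations with $x_v=i$ that differ both there and at $q$. This proves the claim.

By Eq. (5), the claim settles kind G, and also kind W when $vw$ is not an edge.

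Finally, let $v$ have kind W and let $vw$ be an edge with $a_{wv}=b$. Then $\psi_1=b_q\otimes\psi_1'$, and it suffices to make $b_q^\perp\psi_0$ and $\psi_1'$ independent. Add a configuration with $x_v=0$, $x_w\ne b$ to one with $x_v\ne0$, $x_w=b$. The first determines $b_q^\perp\psi_0$ and the second determines $\psi_1'$.

If $w$ has kind S and size at least two, these vectors differ on the remaining qubits of $w$. Otherwise, they are independent whenever the two configurations differ outside $v$ and $w$. If no choice made them differ, the argument of case 4 would give (O2). This completes the proof of Theorem 1. ∎

### E. Reductive algebraic data

*Proof of Theorem 2.* Let $\mathfrak p$ be the proposed algebra. The states with at least these COs form the space $\mathbb C^M\otimes\operatorname{span}\Omega$. This space is nonzero exactly when the blocks are even and $\Omega\ne\emptyset$.

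For any such state, $\mathfrak p[\psi]$ is stable under commutation with $\mathfrak p$. It therefore splits into its parts on the individual blocks and its $\mathfrak t$-weight spaces on $\bar{\mathcal P}$. The absence of additional COs in each part is an open condition, so we can treat the parts separately.

*Blocks.* The part on $\mathcal P_k$ has the form $\mathfrak{sl}_2\otimes C$ with $C\subseteq\mathbb C^{\mathcal P_k}$. A generic singlet contains every balanced string. Thus $\sum c_p\sigma_p^z$ is a CO only if $c$ is constant, and there is no additional CO.

*Weight $2\omega\ne0$.* Flip bits so that $\omega_p=\omega$ on $I_\omega$. The operators to consider are $\sum_{p\in I_\omega}c_p\sigma_p^+$, which can only have eigenvalue zero. The set $\Omega$ is invariant under permutations of $I_\omega$, and $d_\omega$ counts the ones in $I_\omega$.

If some $d=d_\omega(s)$ is at least $2$, take the Dicke state with $d$ ones on $I_\omega$. It is annihilated only if $c$ sums to zero on every subset of size $|I_\omega|-d+1$. This size lies between $1$ and $|I_\omega|-1$, so $c=0$.

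Otherwise, $\psi=|0\cdots0\rangle\phi_0+\sum_p|1_p\rangle\phi_p$, and we need the $\phi_p$ to be independent. They range freely over a space of dimension $M\cdot\#\{s:d_\omega(s)=1\}/|I_\omega|$. This gives condition 2.

*Weight zero.* The operators are $Z+X$, where $X$ acts on the $n_0$ sites with $\omega_p=0$ and $Z$ is diagonal on the other sites. Condition 1 is equivalent to the absence of additional COs with $X=0$ for generic $\psi$.

Write $\psi=\sum_{j=1}^J|s_j\rangle\Phi_j$, with arbitrary $\Phi_j\in\mathbb C^M\otimes V^{\otimes n_0}$. If $Z+X$ is a CO, then each $\Phi_j$ is an eigenvector of $X$. In particular, all $MJ$ component vectors in $V^{\otimes n_0}$ are eigenvectors.

- For $n_0=1$, a generic state forces $X=0$ if $M\ge2$ or $J\ge3$. If $M=1$ and $J\le2$, a nonzero $X$ always exists, and $Z$ can compensate the difference of its eigenvalues.
- For $n_0=2$, the algebra is $\mathfrak{so}_4$, and nonisotropic vectors can only have eigenvalue zero. Any two vectors are annihilated by some $X\ne0$, whereas three independent vectors are not. We therefore need $MJ\ge3$.
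- For $n_0=3$, every vector is annihilated by some $X\neq0$, since $9>8$. The GHZ states in the $z$ and $x$ bases have no common CO. We therefore need $MJ\ge2$.
- For $n_0\ge4$, one generic vector already has no algebraic CO (Ref. [1] for $n_0=4$, and Ref. [8] for $n_0\ge5$).

These cases give condition 3.

Finally, an equivalence of reductive data preserves the blocks. It also preserves the line $\mathbb C\sigma_p^z$ at each site with $\omega_p\ne0$, so it acts on $\mathfrak t$ by a permutation and signs. ∎

# Supplementary Information

Here we prove Theorems 3 and 4, and then compare Theorem 1 with the known enumerations.

## Appendix A: Continuous parameters and number of families

### 1. Rank parameters

If a diagram has $t$ leaves, Lemma 1(ii) gives $\ell_v\le t$ at every vertex. Hence Eq. (2) is at most $(n-t)\max(t-3,0)\le\lfloor(n-3)^2/4\rfloor$.

For the lower bound, use one-qubit vertices. Take a clique of $t\ge4$ vertices, with all their labels equal to $0$. Add $n-t\ge1$ mutually nonadjacent *centers*, each joined to the whole clique. Give each center at least four distinct labels, and give one center $t$ distinct labels. Equation (1) then holds, and no obstruction occurs:

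- A clique vertex has $n-1$ edges with one label, and a center has at most $t-3$. Neither number is $n-2$, which excludes (O1).
- In (O2), both qubits would be leaves. The distinguished center has no signature with respect to two leaves.
- A free pair consists of two centers and has at least four distinct signatures, which excludes (O3).
- Since $N=n\ge5$, (O4) does not apply.

With distinct labels at every center and $t=\lceil(n+3)/2\rceil$, this family attains the bound.

### 2. Number of rank families

The Bell number $B_t$ satisfies $\ln B_t=t\ln(t/\ln t)+O(t)$ [16]. For large $t$, at least $B_t/2$ partitions of the clique have four or more parts. The construction above, with $t=\lfloor n/2\rfloor$, therefore gives

$$F_n\ge (B_t/2)^{n-t-1}/n!.$$

This is the required lower bound.

For the upper bound, there are $e^{O(n^2)}$ choices of factors, vertices, kinds, edges and leaves. For each vertex $w$ with several labels, Lemma 1(ii) lets us choose two adjacent leaves whose edges have different labels at $w$. For each neighbor $v$ of $w$, record one of these leaves, $w^*$, with $a_{ww^*}\ne a_{wv}$. These records add another factor $e^{O(n^2)}$.

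By Eq. (1), $a_{vw}=a_{vw^*}$. The pattern at $v$ is therefore determined by its restriction to the edges leading to leaves. With $t$ leaves, at most $B_t^{\,n-t}$ possibilities remain. Since $t(n-t)\le n^2/4$, the upper bound follows.

A fixed type has at most three labels per vertex, so there are only $e^{O(n^2)}$ fixed types.

### 3. Algebraic parameters

In Eq. (3), the blocks range over a finite set. So do $\mathfrak t$ and $\chi$, since they are determined by the blocks and the computational support of $\psi$.

Let $\dim\mathfrak n=k$. As in Ref. [1], put $\mathfrak n$ in reduced row echelon form. Its nonzero entries outside the pivot columns define a subgraph of the complete bipartite graph with parts of sizes $k$ and $n-k$. Diagonal local maps set the entries on a spanning forest to one. The number of remaining entries is the cycle rank of this subgraph. It vanishes for $k=0,n$, and otherwise is at most

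$$(k-1)(n-k-1)\le\lfloor(n-2)^2/4\rfloor.$$

For the lower bound, put $r=\lceil n/2\rceil$ and $k=n-r$. For $n=5$ or $n\ge7$, we have $r\ge3$ and $n<\binom{r+1}{2}$.

Generic vectors $l_1,\dots,l_n$ on a smooth quadric cone in $\mathbb C^r$ impose independent conditions on quadratic forms, because only multiples of the defining equation vanish on the whole cone. The space of quadrics through the vectors therefore varies continuously nearby. It follows that a generic tuple in $(\mathbb C^r)^n$ admits a nondegenerate symmetric form $\beta$ with $\beta(l_p,l_p)=0$ for all $p$, and $\beta(l_p,l_q)\ne0$ for $p\ne q$. Define

$$\psi=\sum_{p<q}\beta(l_p,l_q)\,|1_p1_q\rangle .$$

The operator $\sum\sigma_p^z$ is a CO with eigenvalue $n-4\ne0$. Hence $\mathfrak p[\psi]$ splits into raising, diagonal and lowering parts. All pairs occur in $\psi$, so the diagonal part is spanned by $\sum\sigma_p^z$. Moreover,

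$$\sum_pc_p\sigma_p^+\psi=\sum_q\beta\Big(\sum_pc_pl_p,\,l_q\Big)|1_q\rangle ,$$

so the raising part is $\mathfrak n=\{c:\sum c_pl_p=0\}$. This is a generic $k$-dimensional subspace.

If $\sum c'_p\sigma_p^-$ is a CO, its commutator with an element of $\mathfrak n$ is $\sum c_pc'_p\sigma_p^z$ up to sign. This operator annihilates $\psi$ and must therefore vanish. Since $\mathfrak n$ has full support, $c'=0$.

Thus $\mathfrak n=[\mathfrak p,\mathfrak p]$ is determined by the data. A local equivalence between two such spaces preserves each line $\mathbb C\sigma_p^+$, and so only rescales coordinates. The number of parameters is at least $kr-(n-1)=\lfloor(n-2)^2/4\rfloor$.

### 4. Combined parameters

The lower bound follows from $\mu_n^{\rm comb}\ge\mu_n^{\rm alg}$.

For the upper bound, work in the basis of Eq. (3). Let $A$ be the support of $\mathfrak n$, and put $k=\dim\mathfrak n$ and $r=|A|-k$. Specifying $\mathfrak n$ takes $kr$ parameters. The small tensor factors, the local maps to the normal form of Proposition 1, and the labels at leaves take $O(n)$ more.

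The group $\exp\mathfrak n$ preserves every $K_{pq}$, so it fixes every label. Hence the only possible label at a qubit of $A$ is $0$.

Choose one qubit from each vertex with several labels, and call this set $U$. Let $T$ be the set of qubits in leaves that lie outside $A$. The sets $A$, $U$ and $T$ are disjoint. By Lemma 1(ii), it remains to specify the labels $a_{pq}$ with $p\in U$ and $q\in T\cup A$. Those with $q\in T$ take at most $|U||T|$ parameters.

For the others, consider the $r$-dimensional space

$$L=\operatorname{span}\{\sigma_q^+:q\in A\}/\mathfrak n,$$

and let $l_q$ be the class of $\sigma_q^+$. The map $l\mapsto l\psi$ is injective on $L$, and $l_q\ne0$ for $q$ in the core. For $p\in U$, let $\mathcal K_p\subseteq V_p^*\otimes L$ be the kernel of $\alpha\otimes l\mapsto\alpha_p(l\psi)$.

Each link from $p$ to $q\in A$ gives a vector $a_{pq}^\perp\otimes l_q\in\mathcal K_p$. Choose a basis among these vectors. Together with $\mathfrak n$, its labels determine the span. They then determine all the other labels, because $\mathcal K_p$ contains no subspace $V_p^*\otimes l$ with $l\ne0$. So at most $\dim\mathcal K_p$ parameters are needed at $p$.

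The lexicographically leading strings of the nonzero vectors in $L\psi$ form a set of $r$ vertices of the hypercube. Let $e_p$ count the pairs in this set that differ only at bit $p$. If $x$ is the leading string of $\phi$, then $\langle x_p|_p\phi$ has as its leading string $x$ with bit $p$ deleted. The map defining $\mathcal K_p$ therefore has rank at least $r-e_p$, so $\dim\mathcal K_p\le r+e_p$.

Any $r$ vertices of a hypercube span at most $\frac12r\log_2r$ edges [17]. The total number of parameters is thus at most

$$kr+|U|(|T|+r)+O(n\log n)\le(k+|U|)(r+|T|)+O(n\log n)\le\frac{n^2}{4}+O(n\log n).$$

This completes the proof of Theorem 3. ∎

## Appendix B: Complexity of realizability

For rank data, remove the one- and two-qubit factors, construct the vertices as in Proposition 1, and check that every $K_{pq}$ has the prescribed form. Admissibility can be tested through $\sigma(a,a)=0$, without extracting roots. Equation (1) and the four obstructions require one scan of the qubits for each pair. The test therefore runs in polynomial time.

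For hardness, we reduce from the NP-complete problem PARTITION [18]. Given positive integers $h_i$ with sum $2b$, it asks whether some subset sums to $b$.

Introduce qubits with binary values $x_i$ and $z$. For each coefficient $\pm2^j$ with $0\le j\le\log_2(2b)$, introduce four pairs of qubits $(y,y')$, and let $c_y$ be that coefficient. Let $(\mathfrak t,\chi)$ be generated by the diagonal COs that express

$$\sum_ih_ix_i+\sum_yc_yy=bz,\qquad y+y'+z=1\ \text{ for each pair}. \tag{B1}$$

Add one even $\mathfrak{sl}_2$ block, large enough that $M\ge\max(4,|\bar{\mathcal P}|^2)$. The construction has polynomial size. The binary solutions with $z=1$ have all $y=y'=0$, so they are exactly the solutions of PARTITION.

If there is no such solution, then $z$ is constant on $\Omega$, but not on the complex solution space of Eq. (B1). Condition 1 of Theorem 2 fails.

Now suppose that a solution exists. At $z=0$, eliminate the variables $y'$. The binary solutions include the zero vector and the following cancellations: $2^j$ against $-2^j$, $2^{j+1}$ against two copies of $-2^j$, and $h_i$ against its binary expansion. A linear form vanishing on all of these is proportional to $\sum h_ix_i+\sum c_yy$.

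Hence $\Omega$ affinely spans the slice $z=0$. Together with a solution at $z=1$, it spans the whole solution space, so condition 1 holds. Every variable takes both values on $\Omega$, and the choice of $M$ then gives conditions 2 and 3. The algebraic data are therefore realizable exactly when PARTITION has a solution.

For combined data, also prescribe $K_{pq}=\mathbb C\langle11|$ for the pairs inside each triple $\{y,y',z\}$, and $K_{pq}=0$ for all other pairs. It remains to check that a generic state has these kernels when PARTITION has a solution.

At $z=0$, any two of the variables $x_i,y$ can be set arbitrarily, because the spare copies can cancel them. At $z=1$, complementing a solution gives both values of each $x_i$. Thus every pair of qubits in $\bar{\mathcal P}$ takes all four values on $\Omega$, except that $11$ is absent inside the triples. Since $M\ge4$, the nonzero vectors $\langle ij|_{pq}\psi$ are generically independent, which gives the prescribed kernels.

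If only $p$ lies in the block, rotational invariance gives $\rho_{pq}=\frac12\mathbb I\otimes\rho_q$, which has full rank. If both qubits lie in the block, then $\rho_{pq}$ is rotationally invariant and generically has both singlet and triplet weight. It again has full rank. This proves Theorem 4. ∎

## Appendix C: Cross-check for small systems

The hand counts below are not used in any proof. If $c_m$ counts the allowed core patterns on $m$ qubits, with $c_0=1$ and $c_1=c_2=0$, then

$$F_n=\sum_{m\le n}\big(\lfloor(n-m)/2\rfloor+1\big)\,c_m.$$

**Three qubits.** Only a single vertex of kind G or W is allowed. Thus $c_3=2$ and $F_3=4$.

**Four qubits.** There are two patterns with $N=1$. For $N=2$ there are five: GG, GW and WW unlinked, and GG and GW linked. The case $N=3$ is excluded by (O4).

For $N=4$, the complement of a free pair must be free. The empty diagram gives one pattern, and two disjoint constrained pairs give three. A four-cycle is excluded by (O3). With no free pair, the vertex sizes $4$, $31$, $211$ and $1111$ give one pattern each. Thus $c_4=15$ and $F_4=20$.

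**Five qubits.** The values $N=1,2,3,4$ give $2$, $7$, $14$ and $32$ fixed patterns. For $N=5$, the counts are as follows.

| Vertex sizes | 5 | 41 | 32 | 311 | 221 | 2111 | 11111 |
|---|---|---|---|---|---|---|---|
| Fixed patterns | 1 | 2 | 1 | 4 | 4 | 15 | 25 |

The last entry splits by underlying graph, with $P_j$ the path on $j$ vertices.

- One pattern each comes from $5K_1$, $K_2+3K_1$, $2K_2+K_1$, $P_3+2K_1$, $P_3+K_2$, $P_4+K_1$, $P_5$, $C_5$ and $K_{1,4}$.
- Two each come from $K_3+2K_1$, $K_3+K_2$, $K_{1,4}$ plus an edge, $K_{1,1,3}$, and $K_5$ minus two adjacent edges.
- Three each come from two triangles sharing a vertex, and from $K_5$ minus an edge.

The graph $K_5$ gives the single continuous family. Including the $22$ types with small factors, we obtain $107+22=129$ fixed types and one family.

**Six qubits, continuous families.** The five-qubit family times a one-qubit state gives one family. Doubling its center with kind S, or one of its leaves with kind G or W, gives three. A center with five distinct labels gives one. A second center joined to the four leaves gives four more, with label multiplicities $31$, $22$, $211$ or $1111$. The total is $9$.

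All of these counts agree with Table I of Ref. [1]. We have not recounted its $973$ fixed six-qubit rank types.
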